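\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Coro}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}[1]{\mathcal{F}(#1)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title{Free Spaces Over Compact Metric Spaces of Dimension One}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Lipschitz-free space over a compact metric space of Hausdorff dimension at most one has the metric approximation property, and that one cannot be replaced by any larger number.
\end{abstract}

\maketitle

\section{Introduction}

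Given a metric space $(M,d)$ with an origin $0$, write $Lip_0(M)$ for the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $\norm{\cdot}_L$. The evaluations $\delta_x$, $x\in M$, generate a predual $\F{M}$ of this space, the Lipschitz-free space over $M$. Every Lipschitz map from $M$ to a Banach space which vanishes at $0$ induces an operator on $\F{M}$ whose norm is its Lipschitz constant. If $0\in N\subset M$, then $\F{N}$ is isometrically a subspace of $\F{M}$. We refer to \cite{GK,W} for these facts. Functions which do not vanish at $0$ act on $\F{M}$ after subtraction of a constant.

\medskip

A Banach space has the $\lambda$-bounded approximation property ($\lambda$-BAP) when its identity can be approximated, uniformly on compact sets, by finite-rank operators of norm at most $\lambda$. The case $\lambda=1$ is the metric approximation property (MAP). Without a bound on the norms one obtains the approximation property (AP).

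\medskip

A. Dalet \cite{D1} proved that if $K$ is countable and compact, then $\F{K}$ is a dual space with the MAP. She then extended this to countable proper spaces and to proper ultrametric spaces \cite{D2}; proper means that closed balls are compact. The duality statement has reached its final form: by a theorem of R. Aliaga, C. Gartland, C. Petitjean and A. Proch\'azka \cite{AGPP}, the free space over a proper space is a dual exactly when the space is purely $1$-unrectifiable.

For the MAP the picture is less complete. It holds over finite-dimensional normed spaces \cite{GK} and their compact convex subsets \cite{PS}, and G. Lancien and E. Perneck\'a \cite{LP} obtained the BAP over doubling spaces. In the other direction, the AP may fail over a compact space \cite{GO}, even one homeomorphic to the Cantor set \cite{HLP}. The BAP may fail over a countable complete space \cite[Theorem 1.11]{S}.

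\medskip

In this article we determine how far countability can be relaxed in terms of the Hausdorff dimension $\dim_H$. The answer is the following:
\begin{quote}
\emph{The space $\F{K}$ has the MAP for every compact metric space $K$ with $\dim_HK\leq s$ if and only if $s\leq 1$.}
\end{quote}
In Section 2 we prove the positive half, for all proper spaces, as the case $s=1$ of an estimate: dimension at most $s$ gives the $s$-BAP. The operators are explicit and no duality is used, so the space may contain curves. The example of \cite{S} shows that properness cannot be weakened to completeness. Section 3 gives the consequences for dual spaces and quotients. In Sections 4 and 5 we construct, for each $s>1$, a compact doubling space of dimension less than $s$ whose free space fails the MAP. For $s>1$ the best approximation constant in dimension $s$ therefore lies in $(1,s]$. We do not determine its value.

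\section{Metric Approximation Property}

\begin{theorem}\label{Thm1}
Let $s\geq 1$ and let $M$ be a proper metric space with $\dim_HM\leq s$. Then $\F{M}$ has the $s$-BAP. In particular $\F{M}$ has the MAP when $\dim_HM\leq 1$.
\end{theorem}

We replace $\delta_x$ by an average of finitely many Dirac masses, as in the extension methods of \cite{LN,AP}. The weights are a variant of D. Shepard's inverse distance weights \cite{Sh}. We normalize them by adjusting a parameter rather than by dividing by their sum, and this is what gives the constant $s$.

\begin{lemma}\label{Lweights}
Let $s\geq1$ and let $K$ be a subset of a Banach space $X$, covered by open balls $B(x_i,r_i)$, $1\leq i\leq m$. There is an $s$-Lipschitz map $\Psi$ from $K$ to the convex hull of $\delta_{x_1},\dots,\delta_{x_m}$ in $\F{X}$ such that
$$\norm{\Psi(x)-\delta_x}\leq\Big(\sum_i r_i^s\Big)^{1/s},\qquad x\in K.$$
\end{lemma}

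\begin{proof}
For $x\in X$ put $d_i(x)=\norm{x-x_i}$. Let $\sigma(x)$ be the least $\sigma\geq0$ such that $\sum_ir_i^s(d_i(x)^2+\sigma)^{-s/2}\leq1$, and set
$$p_i=\frac{r_i^s}{(d_i^2+\sigma)^{s/2}},\qquad P=\sum_ip_i,\qquad \Psi(x)=\delta_x+\sum_ip_i(x)(\delta_{x_i}-\delta_x).$$
We have $P\leq1$, with equality wherever $\sigma>0$, and in particular on $K$. So for $x\in K$ the point $\Psi(x)$ is a convex combination of the $\delta_{x_i}$, and
$$\norm{\Psi(x)-\delta_x}\leq\sum_ip_id_i\leq\Big(\sum_ip_id_i^s\Big)^{1/s}\leq\Big(\sum_ir_i^s\Big)^{1/s}.$$
By minimality, $|\sigma(x)-\sigma(y)|\leq\max_i|d_i(x)^2-d_i(y)^2|$. Since also $d_i^2+\sigma\geq r_i^2$, the functions $p_i$ are Lipschitz on bounded sets.

Restrict all these functions to a line of $X$, parametrized at unit speed. Almost everywhere on it,
$$p_i'=-s\,m_i(b_i-\kappa),\quad\text{where}\quad m_i=\frac{p_i}{d_i^2+\sigma},\quad b_i=d_id_i',\quad \kappa=-\frac{\sigma'}{2}.$$
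If $\sigma=0$ at the point considered, then $\kappa=0$. Otherwise $P=1$ near this point, so $\sum_im_i(b_i-\kappa)=0$. In both cases
$$\sum_im_i(b_i-\kappa)^2\leq\sum_im_ib_i^2\leq\sum_im_id_i^2\leq P.$$
The Cauchy--Schwarz inequality now gives $\sum_i|p_i'|d_i\leq sP$. Hence, for every $1$-Lipschitz function $f$ on $X$,
$$|\langle\Psi,f\rangle'|=\Big|(1-P)f'+\sum_ip_i'\,(f(x_i)-f)\Big|\leq 1-P+sP\leq s$$
almost everywhere on the line. Thus $\Psi$ is $s$-Lipschitz.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
Suppose first that $M$ is compact, and embed it isometrically in a Banach space. Let $s'>s$ and $\ep>0$. There is a finite cover of $M$ by open balls centered in $M$ with $\sum r_i^{s'}\leq\ep^{s'}$. Lemma \ref{Lweights}, with exponent $s'$, provides a finite-rank operator $T$ on $\F{M}$, given by $T\delta_x=\Psi(x)-\Psi(0)$. It satisfies $\norm{T}\leq s'$ and $\norm{T\delta_x-\delta_x}\leq2\ep$ for all $x\in M$. As $\ep\to0$ and $s'\to s$, the operators $(s/s')T$ tend strongly to the identity. This proves the $s$-BAP.

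For proper $M$ we use a logarithmic cut-off, following N. Kalton \cite{K}. Given $r,\ep>0$, let $\chi(x)$ be $1-\ep\log(d(0,x)/r)$ truncated to $[0,1]$. If $d(0,x)\leq d(0,y)$, then $|\chi(x)-\chi(y)|\,d(0,x)\leq\ep\, d(x,y)$. So $\delta_x\mapsto\chi(x)\delta_x$ defines an operator of norm at most $1+\ep$ from $\F{M}$ to the free space over a compact ball. It fixes $\delta_x$ when $d(0,x)\leq r$. We compose it with the operators obtained above, divide by $1+\ep$, and let $r\to\infty$ and $\ep\to0$.
\end{proof}

\section{Duality and quotient spaces}

A metric space is purely $1$-unrectifiable if every Lipschitz image in it of a subset of $\R$ is null for the Hausdorff measure $\mathcal H^1$. For such spaces both conclusions of Dalet's theorem hold in every finite dimension.

\begin{Coro}
Let $M$ be proper, purely $1$-unrectifiable and of finite Hausdorff dimension. Then $\F{M}$ is isometric to a dual space and has the MAP. This applies whenever $M$ is proper and $\mathcal H^1(M)=0$.
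\end{Coro}

\begin{proof}
Duality is \cite[Theorem 3.2]{AGPP}, and Theorem \ref{Thm1} gives the AP. By a theorem of A. Grothendieck \cite[Theorem 1.e.15]{LT}, a separable dual space with the AP has the MAP.
\end{proof}

The next statement contains \cite[Corollary 4.1]{D1}, where $A$ is a Cantor--Bendixson derivative of $K$. The quotient $K/A$ is obtained by collapsing $A$ to a point, with the metric $\min\{d(x,y),\dist(x,A)+\dist(y,A)\}$.

\begin{Coro}
If $A$ is a nonempty closed subset of a compact metric space $K$ and $\dim_H(K\setminus A)\leq1$, then $\F{K/A}$ has the MAP.
\end{Coro}

\begin{proof}
The quotient map is $1$-Lipschitz, so $K/A$ is compact and $\dim_H(K/A)\leq1$.
\end{proof}

\section{A space of paths}

The rest of the paper shows that the range of dimensions for the MAP in Theorem \ref{Thm1} is optimal.

\begin{theorem}\label{Thm2}
For every $s>1$ there is a compact, totally disconnected, doubling metric space $M$ of upper box dimension less than $s$ such that $\F{M}$ fails the MAP.
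\end{theorem}

The space $M$ will be a subset of a union $K$ of geodesics, which branch and merge at all scales as in T. Laakso's spaces \cite{La}. Here, however, the choices made at consecutive scales constrain each other. The branching is described by \emph{letters}. Other variables, the \emph{registers}, pass information from the letters of one scale to those of the previous scale. Registers are rarely used by a typical geodesic, so they contribute little to the dimension.

We will choose, in this order, a small $\eta\in(0,\frac12]$, a large integer $R\geq10$ and a large even integer $L>16R$. Put
$$W=2R,\quad p=\eta/L,\quad a=\lceil(\log L)^2\rceil,\quad A=\{1,\dots,a\},\quad b=2^{-2W-1}a.$$
Let $\ell_n=2L^{1-n}$ and $J=[-\frac12,\frac12]$. Let $E_0=\emptyset$ and $E_n=(\Z+\frac12)\ell_n$ for $n\geq1$. Since $L$ is even,
\begin{equation}\label{grid}
\text{the sets $E_n$ are pairwise disjoint, and }E_1\cup\dots\cup E_n\subset\tfrac12\ell_n\Z.
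\end{equation}

\medskip
\noindent\textbf{Variables.} Each variable $v$ has a level $n\geq1$ and an open interval $I_v$, its \emph{life}. It is born at the left end of $I_v$ and is alive at the times of $I_v$. For each $n\geq1$ and $j\in E_n$ we introduce the following variables of level $n$.
\begin{itemize}
\item A letter $\alpha^n_j\in A$, with life $(j,j+W\ell_n)$.
\item For each of the $L$ times $t\in E_{n+1}\cap(j-2\ell_n,j-\ell_n)$, a register $r^n_t$ with life $(t,j+\ell_n)$. These registers form the \emph{window} of $j$. The first one takes values in $A$. The others, called \emph{optional}, take values in $A\cup\{0\}$.
\end{itemize}
A register is \emph{on} if it is nonzero. We put $z_t=p$ if the register is optional, and $z_t=1$ otherwise.

For $t\in E_{n+1}$, the \emph{record} $q^n(t)$ is the pair $([t^*],r^n_{t^*})$. Here $t^*\leq t$ is the last time whose register is on, and $[t^*]$ is its class modulo $2\ell_n$. Note that $t^*$ and $t$ belong to the same window. Numbering the $2L$ classes by $(k+\frac12)\ell_{n+1}\mapsto k$, we regard all records as elements of $\mathcal Q=(\Z/2L\Z)\times A$. The \emph{final record} $\bar q^{\,n}_j$ is the record at the last time of the window of $j$. Finally, $x^n(t)\in A^{W-1}$ is the list, in order of birth, of the letters of level $n+1$ alive at $t$.

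\medskip
\noindent\textbf{Constraints.} Given $\{0,1\}$-valued functions $\Theta_1$ on $\mathcal Q^2\times A^{W-1}$ and $\Theta_2$ on $\mathcal Q\times A$, we require
\begin{align}
\Theta_1\big(q^n(t),q^n(t-\ell_{n+1}),x^n(t)\big)&=1\quad\text{whenever $r^n_t$ is on},\tag{C1}\\
\Theta_2(\bar q^{\,n}_j,\alpha^n_j)&=1\quad\text{for all $n$ and $j$}.\tag{C2}
\end{align}
The reflection $t\mapsto-t$ permutes the lives of the letters of each level. We add a second family of registers, windows, records and constraints, the \emph{mirror images} of those above. It uses the same letters and two further functions $\Theta_3,\Theta_4$. Every statement about the first family has a mirror version with the same proof.

View the four functions as one function $\Theta$ on the disjoint union of their domains. A \emph{line} is a subset of this union obtained by letting one $A$-valued entry vary and fixing all the others. Each line is thus parametrized by $A$. We fix $\Theta$ as in the next lemma.

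\begin{lemma}\label{Ltable}
If $L$ is large, there is a function $\Theta$ with the following property. Take $k\leq2W+1$ pairwise disjoint lines and prescribe a value in $\{0,1\}$ for each. Then the number of parameters $\beta\in A$ at which $\Theta$ takes all the prescribed values is between $2^{-k-1}a$ and $2^{-k+1}a$.
\end{lemma}

\begin{proof}
Choose the values of $\Theta$ independently and uniformly. The number in question is binomial with mean $2^{-k}a$. By Chernoff's inequality it leaves the stated range with probability at most $2\exp(-2^{-k}a/8)$. The number of choices of lines and values is bounded by a power of $L$ depending only on $W$, while $a\geq(\log L)^2$.
\end{proof}

Let $\Omega$ be the compact space of assignments of values to all the variables which satisfy the constraints. It is not empty. Indeed, choose the letters arbitrarily and turn off the optional registers. Starting from any window, the remaining registers of its level and family can be chosen one after the other, since each has to meet two conditions. Compactness then gives an element of $\Omega$.

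For a finite set $S$ of variables and $\omega\in\Omega$, consider the elements of $\Omega$ equal to $\omega$ outside $S$. Give each of them the weight $\prod(z_t/a)$, the product being over the registers in $S$ which are on. We denote by $\E_SF(\omega)$ the corresponding weighted average of a function $F$, and by $\PP_S$ the corresponding probability. The operator $\E_S$ preserves continuity, and $\E_S\E_{S'}=\E_S$ when $S'\subset S$.

Fix $\omega_0\in\Omega$ and let $S_k$ increase to the set of all variables. A weak$^*$ cluster point of the functionals $F\mapsto\E_{S_k}F(\omega_0)$ is a probability measure $\mu$ on $\Omega$ such that
\begin{equation}\label{gibbs}
\int\E_SF\,d\mu=\int F\,d\mu
\end{equation}
for all finite $S$ and all bounded Borel $F$. This is the usual construction of a Gibbs measure \cite{Ge}.

\begin{lemma}\label{Lprob}
Fix $\omega\in\Omega$, $n\geq1$ and $j\in E_n$. Let $S$ be the window of $j$, and let $t^*$ denote the time of its last register which is on. For large $L$ the following hold.
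\begin{enumerate}
\item[(a)] When the other variables are fixed, $\alpha^n_j$ has at least $b$ admissible values. If $q'\in\mathcal Q\setminus\{\bar q^{\,n}_j\}$, at least one eighth of these values $\beta$ satisfy $\Theta_2(q',\beta)=0$.
\item[(b)] If $B\subset S$ consists of optional registers, then $\PP_S(\text{all of $B$ are on})\leq32p^{|B|}$. In particular $\PP_S(t^*=t)\leq32z_t$ for all $r^n_t\in S$.
\item[(c)] Let $S'$ be the set of registers of $S$ born after some given time, let $r^n_t\in S'$ and let $q'\in\mathcal Q$. Then
$$\PP_{S'}(t^*=t,\ \bar q^{\,n}_j\neq q')\geq z_t/256.$$
If $r^n_t$ is the earliest register of $S'$ and $(q',x')\neq(q^n(t-\ell_{n+1}),x^n(t))$, then also
$$\PP_{S'}\big(t^*=t,\ \Theta_1(\bar q^{\,n}_j,q',x')=0\big)\geq z_t/256.$$
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The letter occurs in two constraints of type (C2). It occurs in at most $2(W-1)$ constraints of type (C1), those of level $n-1$ at the times of $E_n$ in its life. These times are distinct modulo $2\ell_{n-1}$, so the corresponding lines are disjoint. The line $\{q'\}\times A$ is disjoint from all of them. Lemma \ref{Ltable} gives both claims.

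(c) The total weight of the assignments of $S'$ is at most $(1+p)^L\leq2$. Turn off the optional registers of $S'$ other than $r^n_t$. If the first register of the window is in $S'$ and is not $r^n_t$, give it one of the at least $a/4$ values allowed by (C1) at its own time.

The value of $r^n_t$ is now subject to three conditions: (C1) at $t$, (C2), and (C1) at the first time of the next window. The three lines are disjoint, because the two times differ modulo $2\ell_n$. So at least $a/16$ values are allowed. At least $a/32$ remain if we exclude one value, or if we prescribe $\Theta=0$ on the fourth disjoint line $\{(([t],\beta),q',x'):\beta\in A\}$. Each event therefore has weight at least $z_t/128$.

(b) The count above, with $S'=S$ and $t$ the first time of the window, shows that the total weight is at least $1/16$. The event has weight at most $p^{|B|}(1+p)^L\leq2p^{|B|}$.
\end{proof}

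\medskip
\noindent\textbf{The space $K$.} Put $w_v(\tau)=\dist(\tau,\R\setminus I_v)$. For $\omega\in\Omega$ and $\tau\in J$ define a point of $\ell_\infty$ by
$$\gamma_\omega(\tau)=\Big(\tau,\big(w_v(\tau)\one[\omega(v)=\beta]\big)_{v,\beta}\Big),$$
where $v$ runs over the variables and $\beta$ over their values. Let $K$ be the set of these points, $\rho$ the supremum distance on $K$, and $h$ the first coordinate. Each path $\gamma_\omega$ is an isometric embedding of $J$. For variables of level greater than $n$ we have $w_v\leq W\ell_{n+1}\leq\ell_n$. It follows that $(\omega,\tau)\mapsto\gamma_\omega(\tau)$ is continuous and that $K$ is compact. Let $\nu$ be the image of $\mu\otimes d\tau$ under this map.

\begin{lemma}\label{Lgeom}
The space $(K,\rho)$ is doubling. For each $\zeta>0$ it has a compact, totally disconnected subset $M$ with $\nu(M)\geq1-\zeta$ and upper box dimension at most
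\begin{equation}\label{dim}
1+400\eta+\frac{(W+6+400\eta)\log a+6}{\log L}.
\end{equation}
\end{lemma}

\begin{proof}
Consider the ball with center $\gamma_\omega(\tau)$ and radius $r\leq1$, and choose $n$ with $\ell_n\leq r/8<\ell_{n-1}$. A variable with $w_v(\tau)>r$ has the same value throughout the ball. Any other variable which is alive at some time of $[\tau-r,\tau+r]$ has an end of its life in that interval. By \eqref{grid}, at most $(32L^2+1)(2L+4)$ of these have level at most $n$. Fixing their values, and fixing the time to within $r/8$, determines a point of the ball to within $r/8$. So $K$ is doubling.

At a given time and level, at most $W$ letters and six windows are alive. Let $Y_n(\omega,\tau)$ be the number of optional registers of level at most $n$ which are alive at $\tau$ and on. This is a lower semicontinuous function of the point $\gamma_\omega(\tau)$. By Lemma \ref{Lprob}(b) and \eqref{gibbs}, applied to one window at a time, $k$ given optional registers are all on with probability at most $(32p)^k$. Hence
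$$\int e^{Y_n}\,d\nu\leq(1+64p)^{6Ln}\leq e^{384\eta n}.$$
By Markov's inequality, the measure of the compact set
$$K_N=\{Y_n\leq400\eta n+N\text{ for all }n\geq1\}$$
tends to $1$ as $N\to\infty$.

The points of $\frac12\ell_{n+1}\Z$ cut $J$ into $O(L^n)$ points and open intervals. On each of these, the set of live variables of level at most $n$ is fixed, and their values determine a point of $K$ to within $\ell_n$. With $\kappa=400\eta n+N$, the number of possible lists of values on $K_N$ is at most
$$a^{(W+6)n}\sum_{k\leq\kappa}\binom{6Ln}{k}a^k\leq a^{(W+6)n}(aL)^\kappa e^{6n}.$$
So the upper box dimension of $K_N$ is at most \eqref{dim}.

Finally take $M=K_N\cap h^{-1}(J_0)$, where $N$ is large and $J_0\subset J$ is compact, nowhere dense and of measure close to $1$. On a connected subset of $M$ the function $h$ is constant. Each other coordinate then takes at most two values, so the subset is a point.
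\end{proof}

We now change the metric. Let $\mathcal G$ be the set of real functions on $K$ which are $2$-Lipschitz for $\rho$ and $1$-Lipschitz along every path $\gamma_\omega$. Put
$$d(x,y)=\sup_{g\in\mathcal G}|g(x)-g(y)|.$$
Then $\rho\leq d\leq2\rho$, so Lemma \ref{Lgeom} remains true for $d$. The paths are still isometric embeddings. From now on free spaces are taken with respect to $d$, and an origin of $K$ is fixed.

\section{Failure of the metric approximation property}

If $\Phi$ is a Lipschitz map from $K$ to a finite-dimensional subspace of $\F{K}$, we set
$$\Delta(\Phi)=\sup_{x\in K}\norm{\Phi(x)-\delta_x},\qquad V(\omega,\tau)=(\Phi\circ\gamma_\omega)'(\tau).$$
The derivative exists for almost every $\tau$, and we put $V=0$ elsewhere. Double integrals are taken with respect to $\mu\otimes d\tau$. The letter $C$ denotes constants depending only on $\eta$, $R$ and $L$.

\begin{Prop}\label{Pkey}
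Let $c=10^{-3}$. Suppose that $R$ is large in terms of $\eta$, and $L$ is large in terms of $\eta$ and $R$. Then there is a measurable family of functions $Q(\omega,\tau)$ on $K$, defined for all $\omega\in\Omega$ and almost all $\tau\in J$, with the following properties.
\begin{enumerate}
\item[(i)] $Q(\omega,\tau)-ch$ is $C$-Lipschitz for $\rho$, and nondecreasing along every path $\gamma_{\omega'}$.
\item[(ii)] For every $\Phi$ as above,
$$\Big|\iint\langle V,Q\rangle\Big|\leq C\sum_{n\geq0}\min\big\{\Delta(\Phi),(1+\norm{\Phi}_L)\ell_n\big\}.$$
\end{enumerate}
\end{Prop}

If $\Phi$ were $1$-Lipschitz and close to $\delta$, property (i) would force the integral in (ii) to be at least about $c$. This will be the contradiction. As in P. Enflo's trace argument \cite{E}, we build $Q$ as a sum of terms, each linking two consecutive scales.

Below, $\tau$ and $\tau'$ are points of $J$ outside $\bigcup_m E_m$. We write $y=(\omega,\tau)$ and $y'=(\omega',\tau')$, and we abbreviate $g(\gamma_{\omega'}(\tau'))$ to $g(y')$. The \emph{slope} of $g$ at $y'$ is $(g\circ\gamma_{\omega'})'(\tau')$. Statements about slopes hold for every $\omega'$ and almost every $\tau'$.

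For $m\geq1$ and a time $\tau\notin E_m\cup E_{m-1}$, let $X_m(\omega,\tau)$ be the following list:
\begin{itemize}
\item the letters of level $m$ alive at $\tau$;
\item if $m\geq2$, the records $q^{m-1}(t)$ and $\bar q^{\,m-1}_j$, where $t$ is the last point of $E_m$ before $\tau$ and $j$ is the first point of $E_{m-1}$ after $\tau$;
\item if $m\geq2$, the mirror versions of these two records.
\end{itemize}
On each component of $\R\setminus(E_m\cup E_{m-1})$ this list is independent of $\tau$. It involves only variables which are alive on the whole component. We say that $y$ and $y'$ \emph{agree at stage $m$} if $\tau$ and $\tau'$ lie in the same component and $X_m(y)=X_m(y')$.

\medskip
\noindent\textbf{The terms of level $n$.} Fix $n\geq1$ and $j\in E_n$. We take $\ell_n$ as the unit of length, both for times and for values of functions. This does not affect slopes or Lipschitz constants. We drop the superscript $n$ and put $\ep=\ell_{n+1}=1/L$. Let $u=j-1+\ep/2$ be the first time of the window following that of $j$.

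Let $\omega,\omega'\in\Omega$, and let primes refer to $\omega'$. Write $q=\bar q_j$ and $q'=\bar q^{\,\prime}_j$. Let $t^*$ be the time of the last register of the window of $j$ which is on in $\omega$. Put $z=z_{t^*}$, so that $\ep/z\leq1/\eta$. We need three more quantities.
\begin{itemize}
\item $e=\one[\alpha'_{j-W}=\alpha_{j-W}]$.
\item $\chi=1$ if the two conditions below hold, and $\chi=0$ otherwise:
\begin{enumerate}
\item[($\chi$1)] $\alpha'_i=\alpha_i$ for $j-R\leq i\leq j-4$;
\item[($\chi$2)] $X_m(\omega',j)=X_m(\omega,j)$ for each $m<n$ such that $E_m\cup E_{m-1}$ misses $[j-W,j+W]$.
\end{enumerate}
\item $Z=0$ if $q'=q$, and $Z=\one[\Theta_2(q',\alpha_j)=0]/\pi$ otherwise. Here $\pi$ is the proportion of the admissible values $\beta$ of $\alpha_j$ in $\omega$ for which $\Theta_2(q',\beta)=0$.
\end{itemize}
By Lemma \ref{Lprob}(a), and by (C2) for $\omega'$,
\begin{equation}\label{Z}
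0\leq Z\leq8\cdot\one[\alpha'_j\neq\alpha_j],\qquad \E_{\{\alpha_j\}}Z=\one[q'\neq q].
\end{equation}
Here and below, the operators $\E_S$ act on $\omega$, with $\omega'$ fixed.

Let $\varphi$ be the function on $\R$ which vanishes outside $(t^*-\ep,j+R)$, takes the following values, and is affine between consecutive nodes:
$$
\begin{array}{l|l}
\text{node}&\text{value of }\varphi\\ \hline
t^*-\ep&0\\
t^*&(\ep/2z)\,e\,\one[\Theta_1(q,q'(t^*-\ep),x'(t^*))=0]\\
t\in E_{n+1}\cap(t^*,u]&(\ep/z)\,e\,\one[q'(t-\ep)\neq q]\\
j-\frac12&(\ep/z+1)\,e\,Z\\
j&(\ep/z+2)\,Z\\
j+1&8(\ep/z+2)\,\one[\alpha'_j\neq\alpha_j]\\
j+R&0
\end{array}
$$
All these values lie in $[0,16/\eta]$. We define a function $F(\omega)$ on $K$ by
$$F(\omega)(\gamma_{\omega'}(\tau'))=\chi\,\varphi(\tau').$$

Let us check that $F(\omega)$ is well defined and $C$-Lipschitz for $\rho$. It is a sum of at most $L+4$ terms $\psi(\tau')\kappa(\omega')$, where $\psi$ is the hat function of a node and $\kappa$ is $\chi$ times the value at that node. In each term, $\kappa$ involves only variables which are alive wherever $\psi\neq0$. If $\kappa(\omega')\neq\kappa(\omega'')$, then $\omega'$ and $\omega''$ differ at such a variable $v$. Hence
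$$|\psi(\tau')|\leq L\,w_v(\tau')\leq L\,\rho(\gamma_{\omega'}(\tau'),\gamma_{\omega''}(\tau'')),$$
and the claim follows.

Let $\bar F$ be obtained from $F$ by applying $\E_S$, with $S$ the window of $j$. For each admissible value $\beta\neq\alpha_{j-4}$ of the letter $\alpha_{j-4}$, let $\omega^\beta$ be $\omega$ with this letter replaced by $\beta$. Let $H(\omega)$ be the arithmetic mean of the functions $\bar F(\omega^\beta)$.

Let $I=(j-4,j-4+W)$ be the life of $\alpha_{j-4}$. If $\tau<j$, let $S(\tau)$ consist of $\alpha_j$ and the registers of the window of $j$ born after $\tau$. If $\tau>j$, let $S(\tau)=\{\alpha_{j-W}\}$. In both cases, no variable of $S(\tau)$ is alive at any time close to $\tau$. We set
$$Q_{n,j}(\omega,\tau)=\one_I(\tau)\big(\E_{S(\tau)}F(\omega)-H(\omega)\big).$$

Performing this construction in reversed time, and changing the sign of the result, gives functions $Q^-_{n,j}$. The two changes of sign cancel in the slopes, so the lower bounds proved below apply to $Q^-_{n,j}$ too. Put
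$$Q_n=\sum_{j\in E_n}(Q_{n,j}+Q^-_{n,j}).$$
At most $2W$ terms are nonzero for a given $\tau$. So $Q_n(y)$ is $C$-Lipschitz and, in the original units, bounded by $C\ell_n$.

Finally, again in the original units, put $Q_0(y)(y')=\tau'\,\one[X_1(y')\neq X_1(y)]$. This function is $C$-Lipschitz too, because $J$ is at distance $\frac12$ from $E_1$.

\begin{lemma}\label{Lsupport}
For given $y$ and $y'$, there are at most five $n\geq1$ such that $Q_n(y)(y')\neq0$.
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{vanish}
Q_n(y)(y')=0\quad\text{if $y$ and $y'$ agree at stages $n$ and $n+1$.}
\end{equation}
Fix $j$ with $\tau\in I$. Then $\alpha'_{j-4}=\alpha_{j-4}$, so $H(\omega)(y')=0$ by ($\chi$1). Changing the variables of $S(\tau)$ does not affect agreement. It is therefore enough to check that $\varphi$ vanishes at the two nodes adjacent to $\tau'$.
\begin{itemize}
\item If $\tau'\in(t^*-\ep,t^*)$, then $q'(t^*-\ep)=q(t^*-\ep)$ and $x'(t^*)=x(t^*)$. We conclude by (C1) for $\omega$.
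\item If $\tau'\in(t,t+\ep)$ with $t\in E_{n+1}\cap[t^*,u)$, then $q'(t)=q(t)=q$. So $\varphi(t+\ep)=0$. When $t>t^*$ it follows that $q'(t-\ep)=q$, and when $t=t^*$ we apply (C1) to $\omega'$. In both cases $\varphi(t)=0$.
\item If $\tau'\in(u,j)$, then $q'=q$.
\item If $\tau'\in(j,j+R)$, then $\alpha'_j=\alpha_j$, and we use \eqref{Z}.
\end{itemize}
This proves \eqref{vanish}.

Now suppose that $Q_N(y)(y')\neq0$ for some $N\geq1$. By ($\chi$2), the points $y$ and $y'$ agree at every stage $m<N$ such that $E_m\cup E_{m-1}$ misses $[\tau-2W\ell_N,\tau+2W\ell_N]$. Since $L>8W$, \eqref{grid} shows that this interval meets $E_m$ for at most one $m<N$, say $m_0$. Thus the only stages below $N$ at which agreement can fail are $m_0$ and $m_0+1$. By \eqref{vanish}, every $n\leq N$ with $Q_n(y)(y')\neq0$ belongs to $\{m_0-1,m_0,m_0+1,N-1,N\}$. As $N$ was arbitrary, the lemma follows.
\end{proof}

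\begin{lemma}\label{Lslope}
Put
$$\theta=\frac{128}{\eta(R-1)}+\frac{4+64W}{\eta(b-1)}.$$
For $n\geq1$, the slope of $Q_n(y)$ at $y'$ is at least $-2\theta$. It is at least $\frac1{512}-2\theta$ if $n+1$ is the first stage at which $y$ and $y'$ do not agree.
\end{lemma}

\begin{proof}
We bound the negative contributions to $\sum_jQ_{n,j}$ by $\theta$, and then exhibit a positive one.

\smallskip
\emph{The terms $H$.} Consider $\tau'\in(t,t+\ep)$ with $t\in E_{n+1}$ and $t<u$. The slope of $F(\omega)$ is at most $1/z$ in absolute value. It vanishes unless $t^*$ is $t$, $t+\ep$, or the time recorded in $q'(t-\ep)$. By Lemma \ref{Lprob}(b), the slope of $\bar F$ is at most $96$ in absolute value there. After $u$ the nodes are at least $\frac14$ apart. Hence all slopes of $\bar F$ are at most $64/\eta$ in absolute value.

By ($\chi$1), at most one function $\bar F(\omega^\beta)$ is nonzero along $\gamma_{\omega'}$. At most $W$ values of $j$ satisfy $\tau\in I$. So the terms $H$ contribute at least $-64W/(\eta(b-1))$.

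\smallskip
\emph{Where $F$ increases.} The function $\varphi$ is nondecreasing up to $u$. Indeed, $q'(t^*)=q$ implies $\varphi(t^*)=0$ by (C1), and for $t^*<t<u$ the equality $q'(t)=q$ implies $q'(t-\ep)=q$. By \eqref{Z}, $\varphi$ is also nondecreasing on $[j-\frac12,j+1]$. Only two intervals remain.

\smallskip
\emph{The interval $(u,j-\frac12)$.} At most one $j$ is concerned for a given $\tau'$. If $\tau<j$, we may first average over $\alpha_j$. The quantities $\chi,e,q,z$ do not depend on this letter. So by \eqref{Z},
\begin{equation}\label{static}
\text{the slope of $\E_{\{\alpha_j\}}F$ on $(u,j)$ is at least }\chi\,e\,\one[q'\neq q]\geq0.
\end{equation}
If $\tau>j$, we use that the slope of $F$ is at least $-4e/\eta$. The average of $e$ over $\alpha_{j-W}$ is at most $1/b$. The contribution is thus at least $-4/(\eta b)$.

\smallskip
\emph{The interval $(j+1,j+R)$.} Here the slope of $F$ is at least $-16/(\eta(R-1))$. It vanishes unless ($\chi$1) holds and $\alpha'_j\neq\alpha_j$. At most four $j>\tau$ satisfy $\tau\in I$. For $j<\tau$, the two conditions are unaffected by averaging over $\alpha_{j-W}$. They cannot hold for two indices $j_1,j_2$ with $4\leq j_2-j_1\leq R$. So they hold for at most four $j<\tau$ with $\tau'\in(j+1,j+R)$. The total contribution is at least $-128/(\eta(R-1))$.

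Adding these bounds and their mirror versions proves the first assertion.

\smallskip
\emph{The positive contribution.} Suppose that $y$ and $y'$ agree at all stages up to $n$, but not at stage $n+1$. Whenever $\tau\in(j-3,j)$, we then have $\tau\in I$ and $\chi=e=1$. This remains true when the variables of $S(\tau)$ are changed. Up to reversing time, one of the following three cases occurs. In each we find $j$ such that $\E_{S(\tau)}F$ has slope at least $\frac1{512}$ at $y'$.

\smallskip
\noindent 1. \emph{There is $t\in E_{n+1}$ with $\tau<t<\tau'<t+\ep$.} Take $j$ such that $r_t$ is in the window of $j$. Then $\tau,\tau'\in(j-2,j-1)$. The slope of $F$ at $y'$ is always nonnegative. It is at least $1/(2z_t)$ when $t^*=t$ and $q\neq q'(t)$. Apply the first estimate of Lemma \ref{Lprob}(c) to $S'=S(\tau)\setminus\{\alpha_j\}$, and use $\E_{S(\tau)}=\E_{S(\tau)}\E_{S'}$.

\smallskip
\noindent 2. \emph{There is $t\in E_{n+1}$ with $\tau,\tau'\in(t-\ep,t)$ and $(q'(t-\ep),x'(t))\neq(q(t-\ep),x(t))$.} Choose $j$ and $S'$ in the same way. The slope of $F$ at $y'$ is always nonnegative. It equals $1/(2z_t)$ when $t^*=t$ and $\Theta_1(q,q'(t-\ep),x'(t))=0$. Apply the second estimate of Lemma \ref{Lprob}(c).

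\smallskip
\noindent 3. \emph{For some $j$ we have $\tau,\tau'\in(u,j)$ and $\bar q^{\,\prime}_j\neq\bar q_j$.} Apply \eqref{static}.

\smallskip
To see that these cases suffice, note that no point of $E_n$ separates $\tau$ from $\tau'$. If a point of $E_{n+1}$ does, we are in case 1 or its mirror. Otherwise $\tau,\tau'\in(t-\ep,t)$ for some $t\in E_{n+1}$, and the lists $X_{n+1}$ differ. Each letter in such a list is alive at $t$ or at $t-\ep$. So a difference in a letter, or in the current record, falls under case 2 or its mirror. A difference in $\bar q_j$ falls under case 3 if $\tau>u$. If $\tau<u$ it falls under case 2, since then $t=u$ and $\bar q_j=q(t-\ep)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pkey}]
Choose $R$, and then $L$, so large that $\theta\leq10^{-5}$. This is possible because $b\to\infty$ as $L\to\infty$. Put $Q=\sum_{n\geq0}Q_n$. The series converges uniformly on $K$.

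(i) By Lemma \ref{Lsupport}, at most eleven terms contribute to the difference of the values of $Q(y)$ at two points whose times are outside $\bigcup_mE_m$. Such points are dense in $K$. So $Q(y)$ and its partial sums are $C$-Lipschitz for $\rho$.

A Lipschitz function of one variable has derivative zero almost everywhere on its zero set. Hence, for almost every $\tau'$, at most five of the functions $Q_n(y)$, $n\geq1$, have nonzero slope at $y'$. If $\tau'\neq\tau$, there is a first stage $n+1$ at which $y$ and $y'$ do not agree. If $n=0$, the slope of $Q_0(y)$ is $1$. Otherwise that slope is $0$, and the second part of Lemma \ref{Lslope} applies to $Q_n$. In both cases, all sufficiently long partial sums have slope at least $\frac1{512}-10\theta\geq c$ at $y'$. Dominated convergence along $\gamma_{\omega'}$ gives (i).

(ii) Fix $n\geq1$ and $j$, and put $G=F-H$. The vector $V(\omega,\tau)$ does not depend on the variables of $S(\tau)$. So \eqref{gibbs} gives
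$$\int\langle V,Q_{n,j}\rangle\,d\mu=\int\langle V,G\rangle\,d\mu\qquad(\tau\in I).$$
If $I$ meets $J$, let $\tau_1\leq\tau_2$ be the ends of $I\cap J$. Integration in $\tau$ yields
\begin{equation}\label{ends}
\iint\langle V,Q_{n,j}\rangle=\int\big\langle\Phi(\gamma_\omega(\tau_2))-\Phi(\gamma_\omega(\tau_1)),G(\omega)\big\rangle\,d\mu(\omega).
\end{equation}

Suppose that $I\subset J$. Let $S$ consist of $\alpha_{j-4}$ and the window of $j$. The lives of these variables are contained in $I$, so $\gamma_\omega(\tau_1)$ and $\gamma_\omega(\tau_2)$ do not depend on them. The admissible values of a letter have equal weights, so $\E_{\{\alpha_{j-4}\}}H=\E_{\{\alpha_{j-4}\}}\bar F$. Therefore $\E_SH=\E_S\bar F=\E_SF$, and \eqref{ends} is zero by \eqref{gibbs}.

There remain at most $2W$ values of $j$, those for which $I$ contains an end of $J$. The function $G(\omega)$ vanishes along $\gamma_\omega$. Indeed, for $\omega'=\omega$ we have $\varphi=0$, and $H$ vanishes by ($\chi$1). So we may replace $\Phi$ by $\Phi-\delta$ in \eqref{ends}. In the original units $\tau_2-\tau_1\leq W\ell_n$, and \eqref{ends} is bounded in absolute value by
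$$C\min\{\Delta(\Phi),(1+\norm{\Phi}_L)\ell_n\}.$$
The same holds for the mirror terms. It also holds for $Q_0$, which is independent of $\tau\in J$ and vanishes along $\gamma_\omega$.

The partial sums of $Q$ are uniformly Lipschitz and converge pointwise, hence in the weak$^*$ topology. Since $V$ is bounded and takes its values in $\F{K}$, dominated convergence gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Choose $\eta\in(0,\frac12]$ with $1+400\eta<s$. Then choose $R$ and $L$ so that Proposition \ref{Pkey} holds and \eqref{dim} is less than $s$. This is possible because $\log a=o(\log L)$. Fix a constant $C\geq1$ for that proposition.

We use the extension theorem of J. Lee and A. Naor \cite[Theorem 1.6]{LN}. It says that a Lipschitz map from a doubling space to a Banach space extends to any larger metric space, with its Lipschitz constant multiplied by a factor depending only on the doubling constant. Since $K$ is doubling, one factor $D\geq1$ works for all subsets of $K$.

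By Proposition \ref{Pkey}(i), the function
$$g=h-\frac{Q(\omega,\tau)-ch}{C}$$
has all its slopes in $[0,1]$ and is $2$-Lipschitz for $\rho$. It belongs to $\mathcal G$, so it is $1$-Lipschitz for $d$. For every Lipschitz map $\Phi$ from $K$ to a finite-dimensional subspace of $\F{K}$ we have $\iint\langle V,h\rangle\geq1-2\Delta(\Phi)$. Therefore
$$\iint\norm{V}\geq\iint\langle V,g\rangle\geq\Big(1+\frac cC\Big)\big(1-2\Delta(\Phi)\big)-\frac1C\iint\langle V,Q\rangle.$$
By Proposition \ref{Pkey}(ii), there is $\Delta_0>0$ such that
\begin{equation}\label{lower}
\iint\norm{V}\geq1+\frac{c}{2C}\quad\text{whenever $\norm{\Phi}_L\leq D$ and $\Delta(\Phi)\leq\Delta_0$.}
\end{equation}

Let $M$ be given by Lemma \ref{Lgeom} with $\zeta=c/(4CD)$. Add to it finitely many points, including the origin, so that every point of $K$ is within $\Delta_0/(2D+2)$ of $M$. The space $(M,d)$ is compact, totally disconnected and doubling, and its upper box dimension is less than $s$.

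Suppose that $\F{M}$ has the MAP. Then there is a finite-rank operator $T$ on $\F{M}$ with $\norm{T}\leq1$ and $\norm{T\delta_x-\delta_x}\leq\Delta_0/2$ for all $x\in M$. Extend $x\mapsto T\delta_x$ to a $D$-Lipschitz map $\Phi$ from $K$ to the range of $T$, viewed as a subspace of $\F{K}$. Then $\Delta(\Phi)\leq\Delta_0$.

For each $\omega$, the map $\Phi\circ\gamma_\omega$ is $1$-Lipschitz on $\gamma_\omega^{-1}(M)$. So $\norm{V}\leq1$ almost everywhere on this set, and $\norm{V}\leq D$ elsewhere. Consequently
$$\iint\norm{V}\leq1+D\,\nu(K\setminus M)\leq1+\frac{c}{4C},$$
which contradicts \eqref{lower}.
\end{proof}

\end{document}
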